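# Scaling limits of Taylor sections by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vargas proved that the Taylor sections of an entire function with simple exponential growth have two scaling limits: an exponential one along the arcs of the Szegő curve, and a complementary error function at its corner. His proof uses steepest descent and a Riemann–Hilbert problem. We obtain both limits, for any number of growth directions, from Cauchy's formula on a circle and dominated convergence. The same proof extends the corner limit from a half-plane to the whole plane. We also remove a side condition from his verification of the modified Saff–Varga width conjecture in the growth sector.

## 1. Results and background

Fix $\lambda>0$, $\mu<1$, $b\in\mathbb C$ and $m\ge0$. For $0\le j\le m$ let $|\zeta_j|=1$, $A_j\neq0$ and $a_j\in\mathbb C$, with $\zeta_0=A_0=1$ and $a_0=a$. Let $0<\theta<\pi$ be such that the sectors $|\arg(z/\zeta_j)|\le\theta$ meet only at the origin. Throughout, $f$ is entire and, uniformly as $z\to\infty$,

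$$
\begin{aligned}
f(\zeta_jz)&=A_jz^{a_j}(\log z)^b\,e^{z^\lambda}(1+o(1))&&\text{for }|\arg z|\le\theta,\\
f(z)&=O\big(e^{\mu|z|^\lambda}\big)&&\text{outside the sectors.}
\end{aligned}\tag{H}
$$

We take $\lambda\theta<2\pi$, so that each sector contains just one ray of maximal growth. Section 4 shows that this loses nothing.

Let $p_n$ be the sum of the terms of degree at most $n$ in the Maclaurin series of $f$. Put

$$
r_n=(n/\lambda)^{1/\lambda},\qquad \varphi(z)=\frac{z^\lambda-1}{\lambda}-\log z,\qquad
\operatorname{erfc}z=\frac2{\sqrt\pi}\int_z^{z+\infty}e^{-t^2}dt .
$$

The Szegő curve in the sector is

$$
S=\{z:\ 0<|z|\le1,\ |\arg z|<\theta,\ \operatorname{Re}\varphi(z)=0\}.
$$

As $\rho$ runs through $(0,1]$, $\operatorname{Re}\varphi(\rho e^{i\alpha})$ decreases strictly from $+\infty$ to $(\cos\lambda\alpha-1)/\lambda$. So each ray $\arg z=\alpha$ with $|\alpha|<\theta$ meets $S$ exactly once, and $S\setminus\{1\}$ lies in the open unit disc.

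Let $k$ be the least index for which $\operatorname{Re}a_k$ is maximal, and set

$$
\gamma=\frac12+\frac{a-a_k}{\lambda},\qquad
d_{j,n}=A_j\lambda^{(a-a_j)/\lambda}\Big(\frac{\zeta_k}{\zeta_j}\Big)^n n^{(a_j-a_k)/\lambda},\qquad
D_n(z)=\sum_{j=0}^m\frac{d_{j,n}}{1-z/\zeta_j}.
$$

The $d_{j,n}$ are bounded, and $d_{k,n}$ is a nonzero constant. With one growth direction ($m=0$) we have simply $\gamma=\frac12$ and $D_n(z)=1/(1-z)$.

**Theorem 1 (scaling limits).**

**(i) Arcs.** *Let $\xi\in S\setminus\{1\}$. Let $t_n$ be a bounded real sequence with $e^{it_n}=\zeta_k^ne^{n\varphi(\xi)}$, and put*

$$
z_n(w)=\xi\Big(1+\frac{\gamma\log n-w+it_n}{(1-\xi^\lambda)\,n}\Big).
$$

*Then, locally uniformly for $w\in\mathbb C$,*

$$
\frac{p_{n-1}(r_nz_n(w))}{f(r_nz_n(w))}=1-\frac{D_n(\xi)}{\xi^a\sqrt{2\pi\lambda}}\,e^{-w}+o(1).\tag{1}
$$

**(ii) Corner.** *Suppose $\operatorname{Re}(a_j-a)<\lambda/2$ for all $j$, that is, $\operatorname{Re}\gamma>0$. Then, locally uniformly for $w\in\mathbb C$,*

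$$
\frac{p_{n-1}\big(r_n(1+w/\sqrt n)\big)}{f\big(r_n(1+w/\sqrt n)\big)}\longrightarrow\frac12\operatorname{erfc}\big(w\sqrt{\lambda/2}\big).\tag{2}
$$

*If $\operatorname{Re}\gamma\le0$, then (2) fails at every $w$.*

**Theorem 2 (width).** *Let $\xi\in S$. Put $\nu=1$ if $\xi\ne1$ and $\nu=2$ if $\xi=1$. For every $\varepsilon>0$, the number of zeros of $p_{n-1}(r_nz)$ in the disc $|z-\xi|<n^{-1/\nu+\varepsilon}$ tends to infinity with $n$.*

The modified Saff–Varga width conjecture [2, p. 6] asks that, along one infinite sequence of indices, the number of zeros of $p_n$ in

$$
|z-\rho_ne^{i\alpha}|\le\rho_n n^{-1/\nu+\varepsilon}
$$

tend to infinity for every direction $\alpha$ and every $\varepsilon>0$. Here $\nu$ is a positive integer, equal to $1$ for all but finitely many $\alpha$. The radii may depend on $\alpha$, and must satisfy $\rho_n\to\infty$ and $\rho_n=O(n^{2/(\lambda\nu)})$. Theorem 2 gives this for all $|\alpha|<\theta$: take $\arg\xi=\alpha$ and $\rho_n=|\xi|r_{n+1}$, and apply the theorem with $\varepsilon/2$.

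### Previous results

The corner limit is due to Newman and Rivlin [5] for $e^z$. Edrei, Saff and Varga [2] treated both the corner and the arcs for Mittag-Leffler functions. Norfolk [6] treated ${}_1F_1(1;b;z)$, and Bleher and Mallison [1] studied exponential sums. Kriecherbauer, Kuijlaars, McLaughlin and Miller [4] introduced a Riemann–Hilbert method for $e^z$. Vargas [7] adapted it to prove (2) for $m=0$ and $\operatorname{Re}w<0$, under an extra hypothesis on $f'/f$.

The general results are in Vargas's thesis [8], and I know of no simpler proof in this generality. Theorem 1 contains them as follows.

- For $m=0$ it gives Theorems 4.1 and 5.1 of [8].
- For $b=0$, part (i) gives Theorems 4.3 and 4.6–4.9. Our $a_j$ is his $b_j$, and our $t_n$ is his $\tau_n+\sigma_n$, or $\tau_n$ when $k=0$. The terms of $D_n$ with $\operatorname{Re}a_j<\operatorname{Re}a_k$ are $o(1)$ and may be dropped.
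- For $b=0$, part (ii) gives both implications of Theorems 5.12 and 5.14.

### What is new

The main contribution is the proof. The corner limit in [8] uses a steepest-descent contour, a conformal change of variable, an auxiliary Cauchy transform, a local parametrix, the Plemelj formulas, a Riemann–Hilbert problem and three error lemmas. The arc limits use four further lemmas and a division into cases. Here one dominated-convergence lemma replaces all of this. The key is to integrate over the circle of radius $e^{c/\sqrt n}$ and to pass to the limit directly under the integral sign.

The conclusions are also stronger in two ways.

- The limit (2) holds on all of $\mathbb C$. In [8] it is proved for $\operatorname{Re}w<0$.
- Theorem 2 is unconditional and holds along the full sequence of indices. In [8] the corner case requires $\operatorname{Re}\gamma>0$. When several $\operatorname{Re}a_j$ are maximal, the arc case there uses a subsequence chosen for the given $\xi$.

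The ingredients are classical. Cauchy's formula for the Taylor remainder is also the starting point of [4, 7, 8]. Gaussian approximation on a circle is the idea behind Hayman's coefficient asymptotics [3]. The proof of Theorem 2 uses the standard device of finding zeros by showing that a limit of normalized logarithms cannot be harmonic. No result from the references is used in the proofs.

## 2. Proof of Theorem 1

Throughout, $n$ is large, and $C,\kappa$ are positive constants that may change from line to line. All arguments apply equally along subsequences. A limit proved along every convergent sequence of points is therefore locally uniform.

### Cauchy's formula

Put $N_n=r_n^a(\log r_n)^be^{n/\lambda}$ and

$$
E_n(z)=\frac{f(r_nz)}{N_nz^n},\qquad P_n(z)=\frac{p_{n-1}(r_nz)}{N_nz^n}.
$$

The quotient in Theorem 1 is $P_n/E_n$. By (H),

$$
E_n(\zeta_js)=B_{j,n}\,s^{a_j}e^{n\varphi(s)}(1+o(1)),\qquad B_{j,n}=A_j\zeta_j^{-n}r_n^{a_j-a},\tag{3}
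$$

uniformly on compact subsets of $\{s\neq0:|\arg s|\le\theta\}$. Note that $B_{0,n}=1$, and that

$$
B_{j,n}/\sqrt n=q_nd_{j,n},\qquad\text{where } q_n=\zeta_k^{-n}n^{-\gamma}.
$$

Fix $c\in\mathbb R$, and let $\Gamma$ be the circle about $0$ of radius $e^{c/\sqrt n}$. Let $z\ne0$ have distance at least $1/(2\sqrt n)$ from $\Gamma$. Put $\chi=1$ if $z$ is inside $\Gamma$ and $\chi=0$ otherwise. Since $P_n$ is the principal part of the Laurent series of $E_n$,

$$
\chi E_n(z)-P_n(z)=\frac1{2\pi i}\oint_\Gamma\frac{E_n(t)}{t-z}\,dt .
$$

On the part of $\Gamma$ outside the sectors, (H) gives $|E_n|\le e^{(\mu-1)n/\lambda+O(\sqrt n)}$. That part therefore contributes $O(e^{-\kappa n})$. In the $j$th sector write

$$
t=\zeta_js,\qquad s=e^{v/\sqrt n},\qquad v=c+iu .
$$

Put $g_{j,n}(u)=E_n(\zeta_js)/B_{j,n}$ for $|u|\le\theta\sqrt n$, and $g_{j,n}(u)=0$ for other real $u$. Then

$$
\chi E_n(z)-P_n(z)=q_n\sum_{j=0}^md_{j,n}\,I_{j,n}(z/\zeta_j)+O(e^{-\kappa n}),\tag{4}
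$$

where

$$
I_{j,n}(y)=\frac1{2\pi}\int_{\mathbb R}g_{j,n}(u)\,\frac{s}{s-y}\,du .
$$

### Dominated convergence

**Lemma.** *Let $y_n$ have distance at least $1/(2\sqrt n)$ from $\Gamma$. Then $|I_{j,n}(y_n)|\le C\sqrt n$, with $C$ independent of $y_n$. Moreover:*

*(a) If $y_n\to y\neq1$, then* $\displaystyle I_{j,n}(y_n)\to\frac1{(1-y)\sqrt{2\pi\lambda}}$.

*(b) If $\sqrt n\,(y_n-1)\to w$ and $\operatorname{Re}w<c$, then* $\displaystyle \frac{I_{j,n}(y_n)}{\sqrt n}\to\frac12e^{\lambda w^2/2}\operatorname{erfc}\big(-w\sqrt{\lambda/2}\big)$.

*Proof.* We have $\varphi(1)=\varphi'(1)=0$ and $\varphi''(1)=\lambda$. Hence $n\varphi(s)\to\lambda v^2/2$ for each fixed $u$. Since $\lambda\theta<2\pi$, we have $1-\cos\lambda x\ge\kappa x^2$ for $|x|\le\theta$. So for $|u|\le\theta\sqrt n$,

$$
n\operatorname{Re}\varphi(s)=n\varphi(|s|)-\frac n\lambda|s|^\lambda\Big(1-\cos\frac{\lambda u}{\sqrt n}\Big)\le C-\kappa u^2 .
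$$

Thus (3) gives

$$
g_{j,n}(u)\to e^{\lambda v^2/2},\qquad |g_{j,n}(u)|\le Ce^{-\kappa u^2}.\tag{5}
$$

The bound $|I_{j,n}(y_n)|\le C\sqrt n$ follows at once. For the limits we use the Gaussian integral

$$
\frac1{2\pi}\int_{\mathbb R}e^{\lambda v^2/2-xv}\,du=\frac{e^{-x^2/(2\lambda)}}{\sqrt{2\pi\lambda}}\qquad(x\in\mathbb R).\tag{6}
$$

(a) The kernel $s/(s-y_n)$ tends to $1/(1-y)$ for each $u$. It is $O(1+|u|)$, because $|s-1|\le C|v|/\sqrt n$ and hence

$$
\frac{|1-y_n|}{|s-y_n|}\le1+\frac{|s-1|}{|s-y_n|}\le1+2C|v| .
$$

Now apply dominated convergence, using (5), and then (6) with $x=0$.

(b) The kernel $s/\big(\sqrt n(s-y_n)\big)$ is bounded and tends to

$$
\frac1{v-w}=\int_0^\infty e^{-x(v-w)}dx .
$$

By dominated convergence, Fubini's theorem and (6),

$$
\frac{I_{j,n}(y_n)}{\sqrt n}\to\frac1{2\pi}\int_{\mathbb R}\frac{e^{\lambda v^2/2}}{v-w}\,du=\frac1{\sqrt{2\pi\lambda}}\int_0^\infty e^{wx-x^2/(2\lambda)}dx .
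$$

The substitution $t=(x-\lambda w)/\sqrt{2\lambda}$ gives the stated value. ∎

### The arcs

Use (4) with $c=1$ when $|z|<1$, and with $c=-1$ when $|z|\ge1$. The distance condition then holds, and $\chi$ is the indicator of the open unit disc. Part (a) of the Lemma gives

$$
\chi E_n(z)-P_n(z)=\frac{q_n}{\sqrt{2\pi\lambda}}\big(D_n(z)+o(1)\big)\tag{7}
$$

locally uniformly on $\mathbb C\setminus\{0,\zeta_0,\dots,\zeta_m\}$.

Let $z=z_n(w)$ with $w$ bounded. Since $\xi\varphi'(\xi)=\xi^\lambda-1$, Taylor's formula gives

$$
n\varphi(z)=n\varphi(\xi)-\gamma\log n+w-it_n+O\big((\log n)^2/n\big).
$$

So $E_n(z)=\xi^aq_ne^w(1+o(1))$ by (3). As $|\xi|<1$, we have $\chi=1$. Dividing (7) by $E_n(z)$ proves (1).

### The corner

Let $z=1+w_n/\sqrt n$ with $w_n\to w\in\mathbb C$, and take $c=\operatorname{Re}w+1$. Then $\sqrt n\,(e^{c/\sqrt n}-|z|)\to1$, so (4) applies with $\chi=1$. By (3), $E_n(z)\to e^{\lambda w^2/2}$.

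Apply part (b) of the Lemma to the term $j=0$, whose coefficient is $q_nd_{0,n}=1/\sqrt n$. Apply part (a) to the other terms. Dividing by $E_n(z)$ and using $\operatorname{erfc}(-x)=2-\operatorname{erfc}x$, we get

$$
\frac{P_n(z)}{E_n(z)}=\frac12\operatorname{erfc}\big(w\sqrt{\lambda/2}\big)+o(1)-q_n\frac{e^{-\lambda w^2/2}}{\sqrt{2\pi\lambda}}\big(X_n+o(1)\big),\qquad
X_n=\sum_{j=1}^m\frac{d_{j,n}}{1-1/\zeta_j}.
$$

The sequence $X_n$ is bounded. If $\operatorname{Re}\gamma>0$, then $q_n\to0$, and (2) follows.

If $\operatorname{Re}\gamma\le0$, then $|q_n|\ge1$ and $k\ne0$. It suffices to show that $X_n\not\to0$. The term $j=k$ of $X_n$ is a nonzero constant. Every other term is a constant multiple of $\omega^nn^\beta$, where $|\omega|=1$, $\omega\neq1$ and $\operatorname{Re}\beta\le0$. Summation by parts gives $\sum_{n\le N}\omega^nn^\beta=O(\log N)$. So the Cesàro means of $X_n$ have a nonzero limit. This completes the proof of Theorem 1. ∎

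## 3. The zeros

In [8] the width statements follow from (1) and (2) by Hurwitz's theorem, since $\operatorname{erfc}$ and $1-De^{-w}$ with $D\ne0$ have infinitely many zeros. That route needs $\operatorname{Re}\gamma>0$ at the corner, and $D_n(\xi)$ bounded away from $0$ on the arcs. The following argument needs neither.

**Proof of Theorem 2.** By (4) with $c=\pm1$ and the first assertion of the Lemma,

$$
|E_n-P_n|\le n^C\quad(0<|z|<1),\qquad |P_n|\le n^C\quad(|z|\ge1).\tag{8}
$$

We may assume $\varepsilon<\frac12$. Put $\delta_n=n^{-1/\nu+\varepsilon}$ and $L_n=n\delta_n^\nu=n^{\nu\varepsilon}$. Write $z=\xi+\delta_ny$ with $|y|<1$. The first nonvanishing derivative of $\varphi$ at $\xi$ has order $\nu$. So (3) gives, uniformly in $y$,

$$
L_n^{-1}\log|E_n(z)|\to h(y):=\operatorname{Re}\big(\varphi^{(\nu)}(\xi)\,y^\nu\big)/\nu!\,.
$$

By (8), the functions $U_n(y)=L_n^{-1}\log|P_n(z)|$ are uniformly bounded above. Also by (8), they converge to $h$ on a nonempty open set: where $h>0$ if $\nu=1$, and where $h>0$ and $\operatorname{Re}y<0$ if $\nu=2$.

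Suppose the number of zeros stays bounded along a subsequence. After passing to a further subsequence, their $y$-coordinates accumulate only on a finite set $Z$. On each relatively compact subdomain of the connected set $\Omega=\{|y|<1\}\setminus Z$, the $U_n$ are eventually harmonic.

By Harnack's theorem, a sequence of harmonic functions that is uniformly bounded above has a subsequence converging locally uniformly, either to a harmonic function or to $-\infty$. Here every such limit equals $h$ on an open set, and hence everywhere. So $U_n\to h$ locally uniformly on $\Omega$.

If $\nu=2$, choose $y\in(0,1)\setminus Z$. Then $h(y)=\lambda y^2/2>0$ while $|z|>1$. This contradicts (8).

If $\nu=1$, choose a closed disc in $\Omega$, of radius $\eta>0$, on which $h<0$. On the corresponding $z$-disc, both $|E_n|$ and $|P_n|$ are at most $e^{-\kappa L_n}$. So

$$
T_n=\sqrt{2\pi\lambda}\,(E_n-P_n)/q_n
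$$

decays there faster than every power of $n$.

On the other hand, pass to a subsequence along which all the $d_{j,n}$ converge. By (7), $T_n$ converges uniformly near $\xi$ to a rational function. This function has a pole at $\zeta_k$, so it is not identically zero. Fix a small closed disc about $\xi$ on whose boundary it does not vanish. By Hurwitz's theorem, $T_n$ eventually has a fixed number $\ell\ge0$ of zeros in this disc. Let $Q_n$ be the monic polynomial with those zeros.

The minimum principle for $T_n/Q_n$ gives $|T_n|\ge\kappa|Q_n|$ in the fixed disc. By Cauchy's estimate, $\max|Q_n|\ge(\eta\delta_n)^\ell$ on any disc of radius $\eta\delta_n$. This contradicts the decay of $T_n$. ∎

Formula (7) also gives the limit curve and the rate of approach found in [8, Chapter 3].

**Corollary 3.** *Suppose that, along some sequence of indices, $p_{n-1}(r_nz_n)=0$ and $z_n\to\xi$. Assume $\xi\ne0,1$, $|\arg\xi|<\theta$ and $\liminf|D_n(\xi)|>0$. Then $\xi\in S$ and*

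$$
\big|z_n^\lambda e^{1-z_n^\lambda}\big|=1+\lambda\operatorname{Re}\gamma\,\frac{\log n}{n}+O(1/n).
$$

*Proof.* For large $n$ the right side of (7) at $z_n$ is nonzero, so $|z_n|<1$. Then (7) shows that $|E_n(z_n)/q_n|$ lies between two positive constants. By (3),

$$
n\operatorname{Re}\varphi(z_n)=-\operatorname{Re}\gamma\,\log n+O(1).
$$

Both claims follow, since $|z^\lambda e^{1-z^\lambda}|=e^{-\lambda\operatorname{Re}\varphi(z)}$. ∎

The hypothesis on $D_n(\xi)$ is automatic when only one $\operatorname{Re}a_j$ is maximal. When $m=1$ and $\operatorname{Re}a_1=\operatorname{Re}a$, it holds if $|\zeta_1-\xi|\neq|A_1(1-\xi)|$, which is the condition used for the rate in [8].

The hypothesis cannot be dropped even from the conclusion $\xi\in S$, although [8, Theorem 3.6] omits it there. For $f(z)=e^z+3e^{-z}$ and even $n$,

$$
D_n(z)=\frac1{1-z}+\frac3{1+z}
$$

vanishes at $z=2$. By (7) and Hurwitz's theorem, $2\notin S$ is a limit of zeros.

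## 4. Wide sectors

The preprint [7] assumes $\lambda\theta<\pi$, while the thesis [8] states no bound on $\lambda\theta$. Suppose then that (H) holds with $\lambda\theta\ge2\pi$.

By continuity, both estimates in (H) hold on the edges of the sectors, so $\cos\lambda\theta\le\mu<1$. The rays of maximal growth are

$$
\arg(z/\zeta_j)=2\pi l/\lambda,\qquad l\in\mathbb Z,\quad |2\pi l/\lambda|\le\theta,
$$

and they therefore lie in the interiors of the sectors. List all of them as directions, and put a narrow sector around each. Then (H) holds for the new list, with $\lambda\theta<2\pi$, a new $\mu<1$, and the same set of exponents $a_j$. Thus Theorem 1(ii) holds unchanged.

Theorem 1(i) and Theorem 2 hold at every point $\xi$ of the original curve $S$ with $|\xi|<1$, provided $D_n$ is formed from the full list. Indeed, their proofs use only (7), (8), and the case $j=0$ of (3) near $\xi$. The finitely many points of $S$ with $|\xi|=1$ are corners. Theorem 2 applies to them with $\nu=2$, after rotating $f$ and multiplying it by a constant.

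The full list is necessary in (1). The function $e^{z^3}$ satisfies (H) with $m=0$ and $\theta=5\pi/6$, but it has three rays of maximal growth. For $3\mid n$ the correct factor is $D_n(\xi)=3/(1-\xi^3)$, not $1/(1-\xi)$. So the arc formulas of [8] must also be read with every ray of maximal growth listed.
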